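\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\Sec}{\mathbb{S}ec}
\newcommand{\hX}{\widehat X}
\newcommand{\II}{\mathrm{II}}
\newcommand\Span[1]{\langle{#1}\rangle}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Statement}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\begin{document}
\title[Reflections and identifiability]{Reflections and the identifiability of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Massarenti and Mella asserts that an $n$-dimensional projective variety with non-degenerate Gauss map is $h$-identifiable whenever its $(h+1)$-secant variety has dimension $(h+1)n+h$. We show that this is false for $h=2$, by means of an explicit fourfold that also disproves their amended Bronowski conjecture. We then give a short proof of a corrected statement: if the $(h+2)$-secant variety has dimension $(h+2)n+h+1$, the variety is $h$-identifiable unless it is a join. We recover the original bound for varieties not covered by lines and for Segre-Veronese varieties.
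\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an irreducible variety $X\subset\p^N$ of dimension $n$ that spans $\p^N$. The $(h-1)$-planes spanned by $h$ points of $X$ sweep out a dense subset of the $h$-secant variety $\Sec_h(X)$. One calls $X$ \emph{$h$-identifiable} if a general point of $\Sec_h(X)$ lies on just one of these planes, and \emph{$h$-defective} if
$$\dim\Sec_h(X)<\min\{hn+h-1,N\}.$$

Defectiveness is decided by a rank computation, so it is useful to derive identifiability from the dimensions of secant varieties. The usual route goes through the contact loci studied in \cite{CC02,CC10}. In this way E. Ballico, A. Bernardi and L. Chiantini obtained $h$-identifiability when $X$ is not covered by lines, is not $(h+n-1)$-defective, and $\Sec_{h+n-1}(X)\neq\p^N$ \cite[Theorem 5.1]{BBC18}. A. Casarotti and M. Mella proposed to use only $\Sec_{h+1}(X)$, for smooth $X$ and $h\geq 2n$ \cite{CM23}. The main identifiability theorem of A. Massarenti and M. Mella removes these restrictions.

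\begin{Statement}[{\cite[Theorem 1.5]{MM24}}]\label{MM}
If $(h+1)n+h\leq N$, the Gauss map of $X$ is non-degenerate, and $X$ is not $(h+1)$-defective, then $X$ is $h$-identifiable.
\end{Statement}

Here non-degenerate means generically finite onto its image. The same paper amends a conjecture of Bronowski on the projection $\tau_{h-1}^X$ of $X$ from the span of $h-1$ general tangent spaces. It predicts that a variety with non-degenerate Gauss map is $h$-identifiable exactly when $\tau^X_{h-1}$ is birational onto its image \cite[Conjecture 1.4]{MM24}.

Our aim was a simpler proof of Statement~\ref{MM}. There can be no proof at full strength, because the statement is false.

\begin{thm}\label{mainA}
For each $d\geq5$ there is an irreducible fourfold $X$ spanning $\p^{2d+4}$ such that
\begin{itemize}
\item[-] $\dim\Sec_3(X)=14$, so $X$ is not $3$-defective;
\item[-] the Gauss map of $X$ and $\tau_1^X$ are birational onto their images;
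\item[-] $X$ is not $2$-identifiable.
\end{itemize}
Hence Statement~\ref{MM} and \cite[Conjecture 1.4]{MM24} both fail for $h=2$.
\end{thm}

The argument given in \cite{MM24} for Statement~\ref{MM} in fact breaks down for every $h\geq2$, see Remark~\ref{gap}. The counterexamples to the original Bronowski conjecture in \cite[Theorem 1.3]{MM24} are not affected.

Our main result is that one more point repairs the statement, and even yields a characterization. We omit the trivial case $h=1$.

\begin{thm}\label{mainB}
Let $X$ be an irreducible $n$-dimensional variety spanning $\p^N$, and let $h\geq2$. Suppose that
\begin{itemize}
\item[-] $(h+2)n+h+1\leq N$;
\item[-] $X$ is not $(h+2)$-defective.
\end{itemize}
Then $X$ fails to be $h$-identifiable if and only if it is the join of two irreducible varieties $Y,Z$ with $\dim Y+\dim Z=n-1$. In particular, if the Gauss map of $X$ is non-degenerate then $X$ is $h$-identifiable.
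\end{thm}

Thus the hypotheses of Statement~\ref{MM}, for $h\geq 2$, always give $(h-1)$-identifiability. By Theorem~\ref{mainA}, $h+2$ cannot be lowered to $h+1$ in a statement valid for all $h$.

The proof uses no contact loci, tangential projections or results on curves. Given two decompositions $\sum x_i=\sum y_j$ of a general point, we add one point near $x_i$ and one near $y_j$. Exchanging each new point with its neighbor defines two involutions with a common fixed point, and non-defectiveness makes the group they generate finite. A trace computation then shows that the two splittings of the tangent space of $\Sec_h(X)$ have a common refinement. If the decompositions differ, this refinement exhibits $X$ as a join.

A separate short argument restores the original bound in two cases of interest for tensors.

\begin{thm}\label{mainC}
Let $X$ be an irreducible $n$-dimensional variety spanning $\p^N$. Suppose that $(h+1)n+h\leq N$, that $X$ is not $(h+1)$-defective, and that either
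\begin{itemize}
\item[-] $X$ is not covered by lines; or
\item[-] $X$ is a Segre-Veronese variety.
\end{itemize}
Then $X$ is $h$-identifiable.
\end{thm}

This justifies the uses of Statement~\ref{MM} in \cite[Theorems 1.7 and 1.8]{MM24}. We do not know whether Statement~\ref{MM} holds for all varieties when $h\geq3$, or for all smooth varieties. For a given $X$ with non-degenerate Gauss map, only the largest $h$ allowed by its hypotheses remains in question.

\subsection*{Organization of the paper}
We work over $\C$. By the Lefschetz principle the three theorems then hold over any algebraically closed field of characteristic zero. Sections~\ref{sec2}, \ref{sec3} and~\ref{sec4} contain the proofs of Theorems~\ref{mainA}, \ref{mainB} and~\ref{mainC} respectively. No result of \cite{BBC18,CM23,MM24} is used in the proofs, and we quote these papers with their arXiv numbering.

\section{Counterexamples to the Massarenti-Mella criterion}\label{sec2}

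Write $\p^N=\p(V)$ and $m=n+1$, and let $\hX\subset V$ be the affine cone over $X$. The tangent space $T_x$ of $\hX$ at a smooth point $x$ is an $m$-dimensional vector subspace of $V$ containing $x$. The cone $S_h$ over $\Sec_h(X)$ is the closure of the image of the addition map
$$\sigma_h:\hX^h\longrightarrow S_h,\qquad (x_1,\dots,x_h)\longmapsto x_1+\dots+x_h.$$
The points of $\sigma_h^{-1}(p)$ are the \emph{decompositions} of $p$. The differential of $\sigma_h$ is the addition map $\bigoplus T_{x_i}\to V$. So generic smoothness, which in this setting is Terracini's lemma, shows that the following are equivalent:
\begin{itemize}
\item[-] $hn+h-1\leq N$ and $X$ is not $h$-defective;
\item[-] $\sigma_h$ is generically finite;
\item[-] the sum $T_{x_1}+\dots+T_{x_h}$ is direct for general $x_1,\dots,x_h\in\hX$.
\end{itemize}

\begin{Definition}
We say that $X$ satisfies $(F_h)$ if these conditions hold. By the last of them, $(F_{h+1})$ implies $(F_h)$.
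\end{Definition}

Put $\nu_d(s)=(1,s,\dots,s^d)\in\C^{d+1}$. We use Hermite interpolation repeatedly: for distinct $s_i$, the derivatives $\nu_d^{(j)}(s_i)$ with $0\leq j<k_i$ are linearly independent when $\sum k_i\leq d+1$.

\begin{proof}[Proof of Theorem~\ref{mainA}]
Let $V=A\oplus B\oplus R$, where $A=B=\C^{d+1}$ and $R$ is the space of polynomials of degree at most two in a variable $t$. With $\nu=\nu_d$, let $\hX$ be the closure of the image of $\varphi:\C^5\to V$,
$$\varphi(a,r,b,s,c)=\bigl(a\,\nu(r^2),\ b\,\nu(s),\ ar(t-s)+c(t-s)^2\bigr).$$
It is an irreducible cone, since $\varphi$ is linear in $(a,b,c)$. Its span contains all the $(t-s)^2$, hence $R$, and hence also $A$ and $B$. Setting $e=t-s$, the partial derivatives of $\varphi$ are
\begin{gather*}
\varphi_a=(\nu(r^2),0,re),\qquad \varphi_r=a\,(2r\nu'(r^2),0,e),\\
\varphi_b=(0,\nu(s),0),\qquad \varphi_s=(0,b\nu'(s),-ar-2ce),\qquad \varphi_c=(0,0,e^2).
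\end{gather*}

\emph{Dimensions.} Consider a linear relation among the fifteen derivatives at three general points of $\C^5$. As $d\geq5$, the components in $A$ and $B$ show that it involves only the three vectors $\varphi_c$. These are $(t-s_i)^2$ for $i=1,2,3$, and they form a basis of $R$. So the fifteen vectors are independent. Therefore $\dim X=4$ and $\dim\Sec_3(X)=14$, and the five derivatives form a basis of $T_x$ at a general point $x=\varphi(a,r,b,s,c)$.

\emph{The Gauss map.} We recover $[x]$ from $T_x$. The intersection $T_x\cap R=\Span{e^2}$ determines $s$. The projection of $T_x$ to $A$ is $\Span{\nu(r^2),\nu'(r^2)}$, which determines $r^2$. The vectors of $T_x$ lying over $(\nu(r^2),0)$ and $(0,\nu'(s))$ in $A\oplus B$ have $R$-components
$$re\qquad\text{and}\qquad-\frac{ar}{b}-\frac{2c}{b}\,e$$
modulo $e^2$. These determine $r$, $a/b$ and $c/b$. So the Gauss map is generically injective.

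\emph{The tangential projection.} Let $x_0=\varphi(a_0,r_0,b_0,s_0,c_0)$ be general. By $(F_2)$ the map $\hX\to V/T_{x_0}$ is generically finite onto its image, so any two points $x,x'$ of a general fiber are values of $\varphi$ at general parameters. Since $x-x'\in T_{x_0}$, Hermite interpolation shows that $x$ and $x'$ have the same components in $A$ and in $B$. In particular they have the same parameter $s\neq s_0$. Then $x-x'$ lies in $T_{x_0}\cap R=\Span{(t-s_0)^2}$ and vanishes at $t=s$. Hence $x=x'$, and $\tau_1^X$ is birational onto its image.

\emph{A second decomposition.} Take general points $x_i=\varphi(a_i,r_i,b_i,s_i,c_i)$ for $i=1,2$. Put $\lambda=(a_1r_1+a_2r_2)/(s_2-s_1)$ and
$$y_1=\varphi(a_2,-r_2,b_1,s_1,c_1+\lambda),\qquad y_2=\varphi(a_1,-r_1,b_2,s_2,c_2-\lambda).$$
The components of $x_1+x_2-y_1-y_2$ in $A$ and $B$ vanish. With $e_i=t-s_i$, its component in $R$ is
$$(a_1r_1+a_2r_2)(e_1+e_2)-\lambda(e_1^2-e_2^2),$$
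which vanishes because $e_1-e_2=s_2-s_1$. Thus $x_1+x_2=y_1+y_2$. If $y_1$ were in $\Span{x_1,x_2}$, its $A$-component would force $y_1=x_2$ and its $B$-component would force $y_1=x_1$. So the general point $[x_1+x_2]$ of $\Sec_2(X)$ lies on two different secant lines.
\end{proof}

\begin{Remark}
For a fixed $A$-component, the $R$-component of $\varphi$ moves on the affine quadric of polynomials with discriminant $a^2r^2$. The two signs of $r$ give its two rulings, and the second decomposition exists because general lines of opposite rulings meet. Note also that $X$ does not satisfy $(F_4)$, as four polynomials $(t-s_i)^2$ are always dependent.
\end{Remark}

\begin{Remark}\label{gap}
For general $x_1,\dots,x_h$, consider the closure of the set of smooth points $[x]\in X$ with $T_x\subset\sum T_{x_i}$. Its components through the $[x_i]$ form the \emph{$h$-tangential contact locus}. When this locus is a reducible curve, the proof of Statement~\ref{MM} in \cite{MM24} derives a contradiction with no further use of non-identifiability. However, this case does occur, for every $h\geq2$.

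Take $\nu=\nu_{3h+2}$ and $\mu=\nu_h$, and consider the threefold whose cone is parametrized by
$$\psi(a,b,c,s)=\bigl(a\nu(s)+b\nu'(s),\ c\mu(s)-b\mu''(s)\bigr)\in\C^{3h+3}\oplus\C^{h+1}.$$
Its general tangent space has the basis
$$(\nu,0),\quad(\nu',-\mu''),\quad(0,\mu),\quad\bigl(\nu'',\ \tfrac cb\mu'+\tfrac ab\mu''-\mu'''\bigr).$$
Hermite interpolation gives $(F_{h+1})$. The tangent space meets $\C^{h+1}$ in $\Span{\mu}$, so it determines $s$, and then $c/b$ and $a/b$. Thus the hypotheses of Statement~\ref{MM} hold. The sum of $h$ general tangent spaces meets $\C^{h+1}$ in the hyperplane $H=\Span{\mu(s_1),\dots,\mu(s_h)}$. Near the $i$-th point the contact locus is therefore given by $s=s_i$ and the single linear condition
$$\bigl(\tfrac cb-\tfrac{c_i}{b_i}\bigr)\mu'(s_i)+\bigl(\tfrac ab-\tfrac{a_i}{b_i}\bigr)\mu''(s_i)\in H.$$
So it is a union of $h$ lines.

One unjustified step in \cite{MM24} is that the point called $z$ there is singled out by an incidence condition and later treated as general. For $h=2$ the threefold also contradicts \cite[Lemma 17]{CM23}, where the same argument appears.
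\end{Remark}

\section{Identifiability and joins}\label{sec3}

We now turn to Theorem~\ref{mainB}. Each decomposition of a general point gives a local product structure on $S_h$, and we will compare two of them.

\begin{Notation}\label{not}
Assume $(F_h)$. No proper closed subset of $\hX^h$ dominates $S_h$. So for $p$ in a dense Zariski open subset of the smooth locus of $S_h$, every decomposition $(x_1,\dots,x_h)$ of $p$ consists of non-zero smooth points, and $\sigma_h$ is a local biholomorphism there. We write $q\mapsto(x_1(q),\dots,x_h(q))$ for its local inverse. Then
$$T:=T_pS_h=T_{x_1}\oplus\dots\oplus T_{x_h},$$
and the differential of $x_i(q)$ at $p$ is the projection $P_i$ of $T$ onto $T_{x_i}$. Since $x_i\in T_{x_i}$, we have $P_ip=x_i$. For a second decomposition $(y_1,\dots,y_h)$ of $p$ we define $y_j(q)$ and the projections $Q_j$ in the same way.
\end{Notation}

\begin{Lemma}\label{finite}
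Let $f:M\to M'$ be a dominant, generically finite morphism of irreducible varieties, and $o\in M$ a smooth point. A germ of biholomorphism $g:(M,o)\to(M,o)$ with $f\circ g=f$ has finite order.
\end{Lemma}
\begin{proof}
Let $d=\deg f$, and let $U$ be a small connected neighborhood of $o$ on which $g,\dots,g^d$ are defined and preserve $f$. For general $\xi\in U$ the points $\xi,g\xi,\dots,g^d\xi$ lie in a fiber with $d$ elements, so two of them coincide. Hence the closed analytic subsets $\{g^k=g^l\}$, for $0\leq k<l\leq d$, cover $U$. One of them must be all of $U$, and then $g^{l-k}$ is the identity germ.
\end{proof}

The two extra points enter only in the next lemma. Its linear algebra is a block form of the classical computation with two reflections that generate a finite group \cite[Chapter V]{Bou68}.

\begin{Lemma}\label{eigen}
Assume $(F_{h+2})$. For all $i,j$, the endomorphism $P_iQ_j$ of $T_{x_i}$ has exactly $\dim Q_j(T_{x_i})$ non-zero eigenvalues, counted with multiplicity. Each of them has the form $2+\zeta+\zeta^{-1}$ with $\zeta$ a root of unity.
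\end{Lemma}
\begin{proof}
By $(F_{h+2})$ the morphism
$$f:S_h\times\hX\times\hX\longrightarrow S_{h+2},\qquad f(q,z,w)=q+z+w,$$
is generically finite. Near the smooth point $o=(p,x_i,y_j)$, let $\alpha$ exchange $z$ with the summand $x_i(q)$, and let $\beta$ exchange $w$ with the summand $y_j(q)$:
\begin{align*}
\alpha(q,z,w)&=(q-x_i(q)+z,\ x_i(q),\ w),\\
\beta(q,z,w)&=(q-y_j(q)+w,\ z,\ y_j(q)).
\end{align*}
Each is a transposition of two factors in one of the local product structures. So both are holomorphic involutions that fix $o$ and preserve $f$. By Lemma~\ref{finite}, $\alpha\beta$ has finite order, so $\alpha$ and $\beta$ generate a finite group.

This group acts linearly on the kernel of $df_o$. Since $T_{x_i},T_{y_j}\subset T$, that kernel is
$$\{(-a-b,a,b)\ :\ a\in T_{x_i},\ b\in T_{y_j}\}\cong T_{x_i}\times T_{y_j},$$
and the action is
$$\alpha_*(a,b)=(-a-P_ib,\ b),\qquad \beta_*(a,b)=(a,\ -b-Q_ja).$$
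The operator $C=\alpha_*+\beta_*$ thus satisfies
$$C(a,b)=-(P_ib,\ Q_ja),\qquad C^2(a,b)=(P_iQ_ja,\ Q_jP_ib).$$
Choose a Hermitian product invariant under the finite group. Unitary involutions are self-adjoint, so $C$ is self-adjoint. Hence $C^2$ is diagonalizable and $\ker C^2=\ker C$. Restricting to $T_{x_i}\times0$, we see that $P_iQ_j|_{T_{x_i}}$ is diagonalizable and has the same kernel as $Q_j|_{T_{x_i}}$. This is the first claim. The second follows from $C^2=2+\alpha_*\beta_*+(\alpha_*\beta_*)^{-1}$.
\end{proof}

Next we apply the elementary lower bound for the trace of a totally positive algebraic integer, the bound that is refined in \cite{Si45}.

\begin{Proposition}\label{commute}
Assume $(F_{h+2})$. Then $T_{x_i}=\bigoplus_jQ_j(T_{x_i})$ for all $i$. In particular $Q_j(T_{x_i})\subset T_{x_i}$ for all $i,j$.
\end{Proposition}
\begin{proof}
Fix $i$. As $\sum_jQ_j$ is the identity of $T$, we have $T_{x_i}\subset\bigoplus_jQ_j(T_{x_i})$. It suffices to show that the dimension $\ell$ of this direct sum is at most $m$.

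By Lemma~\ref{eigen}, the endomorphisms $P_iQ_1,\dots,P_iQ_h$ of $T_{x_i}$ have altogether $\ell$ non-zero eigenvalues $\lambda_1,\dots,\lambda_\ell$. These endomorphisms add up to the identity, so taking traces gives $\lambda_1+\dots+\lambda_\ell=m$. Again by Lemma~\ref{eigen}, the $\lambda_k$ are algebraic integers of a cyclotomic field, and all their conjugates are positive real numbers. The norm of $\prod\lambda_k$ is a positive integer, so some automorphism $\gamma$ of that field satisfies $\prod\gamma(\lambda_k)\geq1$. The inequality of arithmetic and geometric means gives
\[
m=\sum_{k=1}^{\ell}\gamma(\lambda_k)\geq\ell\Bigl(\prod_{k=1}^{\ell}\gamma(\lambda_k)\Bigr)^{1/\ell}\geq\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Suppose that $X$ is not $h$-identifiable. Then a general $p\in S_h$ has two decompositions $(x_i)$ and $(y_j)$ that are not reorderings of each other. Since $x_i=P_ip$ and $y_j=Q_jp$, the splittings $\bigoplus T_{x_i}$ and $\bigoplus T_{y_j}$ of $T$ are not reorderings of each other either. So some $T_{x_i}$ differs from every $T_{y_j}$. By Proposition~\ref{commute} we may renumber so that
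$$0<r:=\dim Q_1(T_{x_1})<m.$$

Let the point $q=x_1+\dots+x_h$ vary near $p$, where Proposition~\ref{commute} still applies, and regard $y_1$ as a $V$-valued function of $(x_1,\dots,x_h)$. Its differential along the $i$-th factor is $Q_1|_{T_{x_i}}$. This takes values in $T_{x_i}$, a subspace that does not depend on the other factors. Hence, in local coordinates on the factors, a mixed second derivative of $y_1$ along factors $i\neq k$ lies in $T_{x_i}\cap T_{x_k}=0$. It follows that $Q_1|_{T_{x_i}}$, and with it the vector $Q_1x_i$, depends on $x_i$ alone.

Define $u(x_1)=Q_1x_1$ and $v(x_1)=x_1-u(x_1)$. Differentiating
$$y_1=Q_1q=Q_1x_1+\dots+Q_1x_h$$
along the first factor gives $du=Q_1|_{T_{x_1}}$. This is a projection of $T_{x_1}$ of rank $r$, so $dv$ has rank $m-r$. Moreover $du_x(x)=u(x)$, so by Euler's identity $u$ and $v$ are locally homogeneous of degree one.

The local inverses of $\sigma_h$ and their derivatives are algebraic functions, hence so are the coordinates of $u$ and $v$. By the Jacobian criterion, the Zariski closures $\widehat Y$ and $\widehat Z$ of the images of $u$ and $v$ have dimensions $r$ and $m-r$. They are irreducible cones. Since $x=u(x)+v(x)$ on an open subset of $\hX$, the closure of $\widehat Y+\widehat Z$ contains $\hX$, and it equals $\hX$ by dimension. Thus $X$ is the join of $Y$ and $Z$, with $\dim Y+\dim Z=n-1$.

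Conversely, let $X$ be such a join. For general $u\in\widehat Y$ and $v\in\widehat Z$ we have $T_{u+v}=T_u\widehat Y\oplus T_v\widehat Z$. This space does not change when $u$ and $v$ are rescaled separately, so the Gauss map of $X$ is degenerate. Finally, take $h$ general points $x_i=u_i+v_i$ of $\hX$. By $(F_h)$ the $2h$ vectors $u_i,v_i$ are independent. Exchanging $v_1$ and $v_2$, as in \cite[Proposition 2.11]{MM24}, gives a decomposition of $\sum x_i$ with a different span. So $X$ is not $h$-identifiable.
\end{proof}

\section{Varieties not covered by lines and Segre-Veronese varieties}\label{sec4}

For Theorem~\ref{mainC} we need two classical results.
\begin{itemize}
\item[-] The closure of a general fiber of the Gauss map of an irreducible projective variety is a linear space \cite[Chapter I, Theorem 2.3]{Za93}.
\item[-] The trisecant lemma: if $Y$ is an irreducible variety spanning $\p^M$ and $h\leq\codim Y$, then the span of $h$ general points of $Y$ contains no other point of $Y$ \cite[Proposition 2.6]{CC02}.
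\end{itemize}

By Remark~\ref{gap}, condition $(F_{h+1})$ does not force the contact locus to be finite. We show that it does force its components to be linear. Under further hypotheses this is \cite[Lemma 3.5]{BBC18}. The last assertion of the proposition goes back to \cite[Proposition 3.9]{CC10}, and the idea of intersecting two spans that differ in one point is also used in \cite[Lemma 16]{CM23}.

\begin{Proposition}\label{linear}
Assume $(F_{h+1})$, and let $p=x_1+\dots+x_h$ be general, with $T=\bigoplus T_{x_i}$. Near $x_i$, the set $\{x\in\hX:T_x\subset T\}$ coincides with a vector subspace $K_i\subset\hX$. All summands of all decompositions of $p$ lie in $K_1\oplus\dots\oplus K_h$.
\end{Proposition}
\begin{proof}
Let $L$ be the closure of the set of smooth points of $S_h$ with tangent space $T$. By the linearity of Gauss fibers $L$ is a vector subspace, and it varies holomorphically with the general point $p$. Let $\Gamma_i$ be the germ at $x_i$ of $\{x\in\hX:T_x\subset T\}$.

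By Notation~\ref{not}, $\sigma_h$ maps $\Gamma_1\times\dots\times\Gamma_h$ isomorphically onto the germ of $L$ at $p$. So each $\Gamma_i$ is smooth, and the spaces $K_i:=T_{x_i}\Gamma_i\subset T_{x_i}$ satisfy
$$L=K_1\oplus\dots\oplus K_h,\qquad K_i=L\cap T_{x_i}.$$
Since $\Gamma_i$ is stable under scalars close to $1$, we have $x_i\in K_i\subset L$. As $\Gamma_i+\sum_{k\neq i}x_k\subset L$, also $\Gamma_i\subset L$. The space $L$ depends only on $p$, so the same reasoning places the summands of every decomposition of $p$ in $L$. It remains to show that $\Gamma_i$ is open in $K_i$, and we may take $i=1$.

Let $\II:T_{x_1}\times T_{x_1}\to V/T_{x_1}$ be the second fundamental form of $\hX$, the symmetric bilinear map given by the second derivatives of a local parametrization. Along $\Gamma_1$ the tangent spaces of $\hX$ stay in $T$, so $\II(K_1,T_{x_1})\subset T/T_{x_1}$.

Fix $k\neq1$ and replace $x_k$ by a general nearby point $x_k'$, obtaining spaces $T'$ and $K_1'$. By $(F_{h+1})$ we have $T\cap T'=\bigoplus_{l\neq k}T_{x_l}$. The symmetry of $\II$ gives
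$$\II(K_1,K_1')\subset\Bigl(\bigoplus_{l\neq k}T_{x_l}\Bigr)\Big/T_{x_1}.$$
The right-hand side does not involve $x_k'$. Letting $x_k'$ tend to $x_k$, and then intersecting over all $k\neq1$, we get $\II(K_1,K_1)=0$.

So every curve in $\Gamma_1$ through $x_1$ has its second derivative at that point in $T_{x_1}\cap L=T_{x_1}\Gamma_1$. The same holds at all points of $\Gamma_1$ near $x_1$, since our generality conditions are open. Thus the tangent space of $\Gamma_1$ is constant, and $\Gamma_1$ is open in $x_1+K_1=K_1$. In particular $K_1\subset\hX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
Take $p$ and $K_1,\dots,K_h$ as in Proposition~\ref{linear}. A permutation of a general point of $\hX^h$ is again general, so the $K_i$ have the same dimension. If it is one, every decomposition of $p$ spans $\Span{x_1,\dots,x_h}$, and $X$ is $h$-identifiable. This settles the case in which $X$ is not covered by lines.

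Now let $X$ be a Segre-Veronese variety, that is a product of projective spaces embedded by a complete linear system $|\mathcal O(d_1,\dots,d_k)|$, and suppose $\dim K_i\geq2$. Restricting this line bundle to $\p(K_i)$ shows that $\p(K_i)$ maps to a point in all factors but one, and that this factor has degree one. By the symmetry just used, it is the same factor $\p(U)$ for all $i$, compare \cite[Remark 5.2]{BBC18}. Write $X=\p(U)\times Y\subset\p(U\otimes W)$ and $x_i=u_i\otimes w_i$. Then
$$K_i\subset U\otimes w_i,\qquad T_{x_i}=U\otimes w_i+u_i\otimes T_{w_i}\widehat Y.$$

We claim that $Y$ has codimension at least $h$ in $\p(W)$. Otherwise, for a further general point $x_0=u_0\otimes w_0$, some non-trivial combination $\sum_{i=1}^h c_iw_i$ lies in $T_{w_0}\widehat Y$. Then $\sum c_i\,u_0\otimes w_i\in T_{x_0}$ with $u_0\otimes w_i\in T_{x_i}$, against $(F_{h+1})$.

By Proposition~\ref{linear}, each summand $u\otimes w$ of a decomposition of $p$ has $w\in\Span{w_1,\dots,w_h}$. By the claim and the trisecant lemma, it therefore lies in one of the spaces $U\otimes w_i$. The sum of these $h$ spaces is direct, and $p$ has the non-zero component $x_i$ in the $i$-th one. So the $h$ summands are $x_1,\dots,x_h$ in some order.
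\end{proof}

\end{document}
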